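# OZI suppressed annihilation in $D_s$ decays to $\eta$ and $\eta'$: a light-cone sum rule calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading-twist annihilation contributions to the $D_s\to\eta^{(\prime)}$ form factor $f_+$. The $O(\alpha_s)$ two-gluon term is obtained in closed form for any charm mass and any gluon distribution amplitude. A Ward identity forces the lowest moment of its spectral density to vanish. For the usual range of the gluon amplitude it changes $f_+^{\eta'}(0)$ by $\pm0.005$, in disagreement with the $\pm0.037$ quoted in a recent analysis. We also compute, in the heavy quark limit, the $O(\alpha_s^2)$ singlet quark term, which is missing from existing sum rules and survives for asymptotic distribution amplitudes. We estimate that the two terms together affect the $\eta$–$\eta'$ mixing angle extracted from these decays by about $0.4^\circ$.

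## 1. Introduction

The decays $D_s^+\to P\ell^+\nu$, with $P=\eta,\eta'$, probe the strange quark content of the two mesons. In the flavour mixing scheme [1] their form factors satisfy

$$
\frac{|f_+^{\eta'}(q^2)|}{|f_+^{\eta}(q^2)|}=\cot\phi . \tag{1}
$$

This relation neglects the OZI suppressed process in which the $c\bar s$ pair annihilates and the light meson is produced through gluons [2].

Colangelo and De Fazio [3] obtained $f_+^\eta(0)=0.50\pm0.04$ from a three-point sum rule. They described the annihilation amplitude by fitted parameters in $f_+^{\eta'}$ and left its calculation open. The obstacle they identified was gluon emission from the light strange quark.

Light-cone sum rules can treat this emission. Ball and Jones [4] computed the $O(\alpha_s)$ contribution of the two-gluon distribution amplitude (DA), and this term has since been recomputed or used in [5–8]. It is proportional to a Gegenbauer coefficient that is usually taken to be $b_2^g=0\pm20$. The annihilation amplitude then has zero central value and a sizeable error, as Table 1 shows. Disconnected diagrams have also been included on the lattice, at unphysical pion masses [9].

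**Table 1.** Form factors at $q^2=0$.

| Source | $\lvert f_+^\eta(0)\rvert$ | $f_+^{\eta'}(0)$ | Error on $f_+^{\eta'}(0)$ from $b_2^g$ |
|---|---|---|---|
| BESIII [10] | $0.465\pm0.009$ | $0.535\pm0.023$ | |
| Ref. [5] | $0.432\pm0.033$ | $0.520\pm0.080$ | $\pm0.070$ |
| Ref. [7] | $0.467\pm0.022$ | $0.501\pm0.054$ | included in a combined $\pm0.024$ |
| Ref. [8] | $0.449^{+0.038}_{-0.030}$ | $0.543^{+0.059}_{-0.052}$ | $\pm0.037$ |

In this paper we first derive an exact constraint on the annihilation terms. We then compute the two-gluon term for an arbitrary DA and find it about seven times smaller than in [8].

Next we compute the two-loop term in which the gluons turn into a quark pair. In the heavy quark limit this is a matching problem for an axial quark bilinear with a straight Wilson line. The one-loop singlet kernels of such operators are known [11], as are the two-loop non-singlet and unpolarized forward kernels [12]. To our knowledge, the two-loop axial singlet kernel is new.

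## 2. The sum rule and an exact constraint

Let $m=m_c$, take the light quarks to be massless, and write $\bar u=1-u$ and $a_s=\alpha_s/4\pi$. We consider

$$
i\int d^4x\,e^{iq\cdot x}\langle P(p)|T[\bar s\gamma_\mu c(x)\;m\,\bar c\,i\gamma_5s(0)]|0\rangle=F\,p_\mu+\tilde F\,q_\mu , \tag{2}
$$

where $F$ and $\tilde F$ depend on $s=(p+q)^2$ and $q^2$.

For each flavour $i$, let $f_P^i$ be the decay constant of its axial current and $\varphi^i$ the twist-2 DA, normalized to one. The singlet combinations are

$$
f_P^\Sigma=f_P^u+f_P^d+f_P^s,\qquad f_P^\Sigma\varphi=\sum_{i=u,d,s}f_P^i\varphi^i .
$$

In twist-2 kernels we set $p^2=0$. At tree level

$$
F=m^2f_P^s\int_0^1du\,\frac{\varphi^s(u)}{\Delta},\qquad \Delta=m^2-us-\bar uq^2 . \tag{3}
$$

Define

$$
v=\frac{m^2-q^2}{s-q^2},\qquad \Phi(v)=\frac{s-q^2}{\pi m^2}\,{\rm Im}\,F .
$$

After the Borel transform and the continuum subtraction, the sum rule [4–8] reads

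$$
f_+^P(q^2)=\frac{m^2}{2M_{D_s}^2f_{D_s}}\int_{v_0}^1\frac{dv}{v}\,e^{(M_{D_s}^2-s)/M^2}\,\Phi(v). \tag{4}
$$

Here $M^2$ is the Borel parameter and $v_0$ is the value of $v$ at the threshold $s_0$.

The constraint follows from the Callan–Treiman argument [13], applied to the heavy meson current. This current is the divergence of $\bar c\gamma_\nu\gamma_5s$, and there is no massless state in its channel. For $p+q\to0$, integration by parts in (2) therefore leaves only the commutator of the axial charge with $\bar s\gamma_\mu c$. The commutator is proportional to $\bar s\gamma_\mu\gamma_5s-\bar c\gamma_\mu\gamma_5c$, so that

$$
(F-\tilde F)\big|_{s=0,\;q^2=p^2}=f_P^s-f_P^c . \tag{5}
$$

Equation (5) holds to all orders in $\alpha_s$ and in twist. Its right-hand side is scale independent, although $f_P^s$ alone is not.

At leading twist, $f_P^c$ can only match onto a gauge invariant axial current of dimension three, and no gluonic current of this kind exists. Hence **the gluon DA cannot contribute to (5)**. The same reasoning is familiar for the first moment of the structure function $g_1$ [14].

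## 3. The two-gluon contribution

We work in $d=4-2\epsilon$ Euclidean dimensions, with $D_\mu=\partial_\mu-igA_\mu$ and $\hat a=a_\mu\gamma_\mu$. Let $e_1,e_2$ be orthonormal vectors orthogonal to $p$, and let $h=p\wedge e_1\wedge e_2$. Following [15], we represent the twist-2 projector $\hat p\gamma_5$ by $\hat h=\hat p\hat e_1\hat e_2$. Singlet mixing is subtracted minimally.

The annihilation diagrams contain the closed loop ${\rm Tr}[\gamma_\mu S_c(0,x)\gamma_5S_s(x,0)]$ in a gluon field. The massless propagator $S_s$ is odd in Dirac matrices. Only the even part of $S_c$ contributes, and it equals $m{\cal S}$ with ${\cal S}=(m^2-\hat D^2)^{-1}$. We therefore need the product ${\cal S}S_s$, where

$$
{\cal S}=\int_0^\infty d\tau_1\,e^{-m^2\tau_1}e^{\tau_1\hat D^2},\qquad S_s=-\hat D\int_0^\infty d\tau_2\,e^{\tau_2\hat D^2}. \tag{6}
$$

At twist 2 both gluons are on shell and collinear to $p$. They form a plane wave $A_\mu(p\cdot y)$ with $p\cdot A=0$. At second order the fields commute under the colour trace, so we can use the Volkov–Schwinger solution [16]:

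$$
\langle x|e^{\tau\hat D^2}|0\rangle=K_\tau(x)\,e^{\,ig\,x\cdot\langle A\rangle-g^2\tau(\langle A^2\rangle-\langle A\rangle^2)}\,(1-ig\tau G),\qquad G=\hat p\langle\hat A'\rangle . \tag{7}
$$

Here $K_\tau=(4\pi\tau)^{-d/2}e^{-x^2/4\tau}$. Brackets denote the average over the segment from $0$ to $x$, and the prime is the derivative with respect to $p\cdot y$.

Terms symmetric in the two gluon polarizations do not couple to a pseudoscalar meson, and we drop them. For a given $x$ we can also impose $x\cdot A=0$, by shifting the polarizations along $p$. Applying $\hat D$ to (7) and then imposing this condition, we find that the integrand of ${\cal S}S_s$ is

$$
e^{-m^2\tau_1}K_{\tau_1}K_{\tau_2}\,(1-ig\tau_1G)\Big(\frac{\hat x}{2\tau_2}+ig\hat B\Big)(1-ig\tau_2G),\qquad B=A(p\cdot x)-\langle A\rangle . \tag{8}
$$

At order $g^2$, the term $G\hat xG$ is symmetric in the polarizations, while $G\hat B$ and $\hat BG$ have the same antisymmetric part. The sum of all diagrams is thus

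$$
(\tau_1+\tau_2)\,e^{-m^2\tau_1}K_{\tau_1}K_{\tau_2}\;g^2G\hat B . \tag{9}
$$

The operator $G\hat B$ depends neither on $m$ nor on the proper times. Its matrix element is proportional to $\hat h\int_0^1du\,\chi(u)e^{iup\cdot x}$, with $\chi$ linear in the gluon DA.

We now Fourier transform at the momentum $Q=q+up$, for which $m^2+Q^2=\Delta$. Setting $z=\tau_1/(\tau_1+\tau_2)$ and integrating over $\tau_1+\tau_2$ gives

$$
\Gamma(1+\epsilon)(\mu^2e^{\gamma_E})^\epsilon\int_0^1\frac{dz}{[z(m^2+\bar zQ^2)]^{1+\epsilon}}
=\frac1\Delta\Big[-\frac1\epsilon+\ln\frac{\Delta}{\mu^2}+\ln\frac{\Delta}{m^2}\Big]+O(\epsilon). \tag{10}
$$

The pole multiplies the tree-level kernel (3), and is removed by the mixing of the quark DA with the gluon DA. This fixes the normalization of $\chi$: the gluonic term in $d(f_P^s\varphi^s)/d\ln\mu^2$ is $a_sf_P^\Sigma\chi$. We obtain $\tilde F^g=0$ and

$$
\boxed{\;F^g=a_sf_P^\Sigma\,m^2\int_0^1du\,\frac{\chi(u)}{\Delta}\,\ln\frac{\Delta^2}{m^2\mu^2}\;} \tag{11}
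$$

for any $m$, $q^2$ and gluon DA.

To take the imaginary part, write $\Delta=(s-q^2)(v-u)$ and expand

$$
{\rm Im}\,(\Delta-i0)^{\delta-1}=\theta(-\Delta)\,|\Delta|^{\delta-1}\sin\pi\delta
$$

to first order in $\delta$, after integrating over $u$. This gives

$$
\Phi^g(v)=a_sf_P^\Sigma\Big[\chi(v)\ln\frac{(s-m^2)^2}{m^2\mu^2}+2\int_v^1du\,\frac{\chi(u)-\chi(v)}{u-v}\Big]. \tag{12}
$$

We normalize $b_2^g$ by the evolution equation (2.15) of [7]. There the derivative $\mu\,da_2/d\mu$ of the singlet quark moment contains the term $\frac{10}{81}a_sb_2^g$. For one of the three flavours this means

$$
\chi=\frac{5}{243}\,b_2^g\,\varphi_2,\qquad \varphi_2(u)=36u\bar u(1-5u\bar u).
$$

Then $\Phi^g=\frac5{243}a_sf_P^\Sigma b_2^g\,\rho$, with

$$
\rho(v)=\varphi_2(v)\ln\frac{(s-m^2)^2}{m^2\mu^2}+6\bar v\,(1-43v+155v^2-125v^3). \tag{13}
$$

At $q^2=0$ this integrates to

$$
R(v)\equiv\int_v^1dv'\rho(v')=-6v\bar v^2\Big[1-17v+25v^2+3v(1-2v)\ln\frac{\bar v^2m^2}{v^2\mu^2}\Big]. \tag{14}
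$$

There are three checks.

- The dispersion relation gives $F^g(0,0)=\int_0^1dv\,\Phi^g$. Equation (5) therefore requires $R(0)=0$, which holds.
- The lowest gluon operator that can contribute has spin three, so the first $s$-derivative of $F^g$ must also vanish at $s=q^2=0$. Indeed $\int_0^1dv\,v\rho=\int_0^1dv\,R=\frac25-\frac25=0$.
- Contracting (2) with $q^\mu$ gives a scalar–pseudoscalar correlator, which is symmetric in the two quark lines for $m\to0$. The collinear logarithms $\ln m^2$ and $\ln\mu^2$ must then have equal coefficients, as they do in (11).

## 4. The singlet quark contribution

If the gluon DA vanishes, annihilation starts at $O(\alpha_s^2)$. We compute this term in the heavy quark limit, where the gluons couple to the charm quark through a straight Wilson line $[0,x]$.

Decompose $\hat h=\hat h_L+\hat h_T$, with $\hat h_{T,L}=\frac12(\hat h\pm\hat x\hat h\hat x/x^2)$. The two terms are dual to the components of $p$ parallel ($L$) and transverse ($T$) to $x$. We normalize the quark bilinear so that its tree-level matrix element is $f_P^s\hat h\int du\,\varphi^s e^{iup\cdot x}$. Its disconnected part is

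$$
-\langle P|{\rm tr}_c\,[0,x]\,S_s(x,0)|0\rangle=\frac{\alpha_s^2}{6\pi^2}f_P^\Sigma\int_0^1du\,e^{iup\cdot x}\big[\hat h_L\varphi_L+\hat h_T\varphi_T\big]. \tag{15}
$$

The functions $\varphi_{L,T}$ depend on $u$ and on $\ell=\ln(\mu^2x^2e^{2\gamma_E}/4)$. We shall express them through the operators

$$
(H[f]w)(u)=2\int_0^1d\xi\,w(\xi)\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\;f\;\delta(u-\beta-\gamma\xi),\qquad \gamma=1-\alpha-\beta . \tag{16}
$$

### 4.1 The gluon pair

The two diagrams that convert a collinear quark pair into gluons give

$$
\begin{aligned}
\langle P|g^2{\rm tr}A_\mu(y_1)A_\nu(y_2)|0\rangle
&=8iC_FT_Fg^4f_P^\Sigma\int du\,\varphi(u)\int\frac{d^dk}{(2\pi)^d}\frac{h_{\mu\nu\rho}k_\rho\,e^{ik\cdot z+ip\cdot y_2}}{k^2(k-p)^2(k-up)^2}\\
&=-\kappa\,h_{\mu\nu\rho}z_\rho\,\Gamma(-\epsilon)(\pi z^2)^\epsilon\int_0^1d\xi\,w(\xi)\,e^{ip\cdot(\xi y_1+\bar\xi y_2)} .
\end{aligned} \tag{17}
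$$

Here $z=y_1-y_2$, $C_FT_F=2/3$, $\kappa=2C_FT_F\alpha_s^2f_P^\Sigma$, and

$$
w=H[1]\varphi .
$$

The second line follows from Feynman parameters: since $p^2=0$, the three denominators combine into $[(k-\xi p)^2]^3$. Both $\varphi$ and $w$ are symmetric about $1/2$.

It is convenient to replace $\Gamma(-\epsilon)(\pi z^2)^\epsilon$ by $(z^2)^\nu$ and to set $\lambda=\epsilon+\nu$. We write the resulting coefficients of $\hat h_{L,T}\,e^{iup\cdot x}$ in (15) as $\kappa(x^2)^\lambda C_\nu^{L,T}(u)/(8\pi^{d/2})$.

### 4.2 The diagrams

The diagram with both gluons on the Wilson line vanishes because $h$ is antisymmetric. Two diagrams remain.

**(a) Both gluons on the strange line.** The three quark propagators carry momenta $k+p$, $r=k+\bar\xi p$ and $k$. The middle one, together with its two vertices and the gluon factor, has the Fourier transform

$$
2\kappa\,\frac{4^\nu\,\Gamma(2-\epsilon)\Gamma(1+\nu)}{\Gamma(2-\lambda)}\;\frac{(2-\nu)\hat h-(1+\nu)\hat r\hat h\hat r/r^2}{(r^2)^{1+\nu}} . \tag{18}
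$$

Since $\hat p\hat h=\hat h\hat p=0$, we have

$$
(\hat k+\hat p)\hat h\hat k=\hat r\hat h\hat r,\qquad(\hat k+\hat p)\,\hat r\hat h\hat r\,\hat k=(k+p)^2k^2\,\hat h .
$$

The outer propagators therefore turn the last fraction in (18) into

$$
\frac{(1+\nu)\hat h}{(r^2)^{2+\nu}}-\frac{(2-\nu)\,\hat r\hat h\hat r}{(k+p)^2(r^2)^{1+\nu}k^2}.
$$

We combine denominators, transform back to $x$ and use $\gamma_\mu\hat h\gamma_\mu=2(1+\epsilon)\hat h$. The result is

$$
C_\nu^{L,T\,(a)}=-\frac{\Gamma(2-\epsilon)}{\lambda(1-\lambda)}\Big\{w-\Big(1-\frac\nu2\Big)(1+\epsilon\mp\lambda)\,H[\gamma^\nu]w\Big\}, \tag{19}
$$

with the upper sign for $L$.

**(b) One gluon on each line.** Let the gluons attach at $\sigma x$ on the Wilson line and at $y$ on the strange line. We exponentiate the powers of $(x-y)^2$, $y^2$ and $(y-\sigma x)^2$ with Schwinger parameters $\Lambda(t-\zeta\sigma)$, $\Lambda(\bar t-\zeta\bar\sigma)$ and $\Lambda\zeta$. The exponent becomes

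$$
-\Lambda\big[(y-tx)^2+(t\bar t-\zeta\sigma\bar\sigma)x^2\big].
$$

The plane wave shifts the centre of this Gaussian along $p$, which does not affect the numerator. The Gaussian average of the numerator $(\hat x-\hat y)\gamma_\nu\hat y\,h_{\mu\nu\rho}x_\mu y_\rho$ is $x^2\hat h_T/\Lambda$. This diagram thus contributes only to $T$, and the $\Lambda$ integration gives

$$
\begin{aligned}
C_\nu^{T\,(b)}&=-\frac{2\Gamma(1-\lambda)}{\Gamma(-\nu)}\int_0^1d\xi\,d\sigma\,dt\;w(\xi)\,\delta(u-\xi t-\bar\xi\sigma)\,J_\nu ,\\
J_\nu&=\int_0^{\min(t/\sigma,\;\bar t/\bar\sigma)}\frac{d\zeta}{\zeta^{1+\nu}}\,\frac{[(t-\zeta\sigma)(\bar t-\zeta\bar\sigma)]^{1-\epsilon}}{(t\bar t-\zeta\sigma\bar\sigma)^{1-\lambda}} .
\end{aligned} \tag{20}
$$

For $\nu\to0$ we have $J_\nu/\Gamma(-\nu)\to1$. For $\nu=\epsilon$ we use the identity

$$
(t-\zeta\sigma)(\bar t-\zeta\bar\sigma)=\bar\zeta\,(t\bar t-\zeta\sigma\bar\sigma)-\zeta(t-\sigma)^2 .
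$$

In the region $t<\sigma$, with $t=\beta$ and $\sigma=\bar\alpha$, it gives

$$
J_\epsilon=-\frac1\epsilon+j(\alpha,\beta)+O(\epsilon),\qquad j=-\ln(\bar\alpha\bar\beta)-\frac{\beta}{\bar\alpha}+\frac{\gamma^2}{\alpha\bar\alpha}\ln\frac{\gamma}{\bar\beta}. \tag{21}
$$

The region $t>\sigma$ gives the same expression with $\alpha\leftrightarrow\beta$. Hence

$$
\begin{aligned}
C_0^{T\,(b)}&=-2\Gamma(1-\epsilon)H[1]w,\\
C_\epsilon^{T\,(b)}&=\Gamma(1-\epsilon)\,H\big[-2+\epsilon j(\alpha,\beta)+\epsilon j(\beta,\alpha)\big]w+O(\epsilon^2).
\end{aligned} \tag{22}
$$

### 4.3 Subtraction and result

The pole of (17) is the one-loop mixing of the quark pair into the gluon DA. Its coefficient is the case $\nu=0$, for which (19) and (22) give

$$
C_0^L=C_0^T=\Gamma(-\epsilon)\,(1-H[1])\,w . \tag{23}
$$

Subtracting this pole minimally leaves

$$
\Gamma(-\epsilon)\,e^{2\epsilon(\ell-\gamma_E)}C_\epsilon+\frac1\epsilon\,e^{\epsilon(\ell-\gamma_E)}C_0 . \tag{24}
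$$

For both $L$ and $T$, the poles of (24) are

$$
-\frac{1}{2\epsilon^2}(1-H[1])w+\frac{1}{2\epsilon}\big(1+H[\tfrac12-\ln\gamma]\big)w .
$$

They are independent of $\ell$ and multiply the tree-level structure $\hat h$. They are therefore removed by the two-loop renormalization of $f_P^s\varphi^s$. The finite parts are

$$
\boxed{\begin{aligned}
\varphi_L&=\Big(\frac{\ell^2}{2}+\ell+1\Big)w+H\Big[-\frac{\ell^2}{2}+\ell\Big(\frac12-\ln\gamma\Big)-\frac12+\frac{\ln\gamma-\ln^2\gamma}{4}\Big]w,\\
\varphi_T&=\varphi_L+H\Big[2\ln\frac{\bar\alpha\bar\beta}{\gamma}+\frac{\alpha\beta-\gamma^2}{\bar\alpha\bar\beta}+\frac{\gamma^2}{\alpha\bar\alpha}\ln\frac{\bar\beta}{\gamma}+\frac{\gamma^2}{\beta\bar\beta}\ln\frac{\bar\alpha}{\gamma}\Big]w .
\end{aligned}} \tag{25}
$$

These formulae hold for any quark DA.

For the asymptotic DA, $w=\varphi=6u\bar u$ and

$$
H[\gamma^\nu]w=\frac{12}{1+\nu}\Big[\frac{u^{1+\nu}}{(1-\nu)(2-\nu)}-\frac{u^2}{1-\nu}+\frac{u^3}{2-\nu}\Big]+(u\leftrightarrow\bar u).
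$$

Expanding to second order in $\nu$ we find

$$
\varphi_L=-6\ell\,(u\ln u+\bar u\ln\bar u)-\frac32\,(u\ln^2u+\bar u\ln^2\bar u). \tag{26}
$$

The annihilation amplitude is thus nonzero even when all Gegenbauer coefficients vanish.

For any DA, integrating the kernels in (25) over the triangle gives

$$
\int_0^1du\,\varphi_L=3\ell-\frac34,\qquad\int_0^1du\,\varphi_T=3\ell-\frac{41}{12}+\frac{4\pi^2}{9}. \tag{27}
$$

No anomalous dimension was used as input, so the following are independent checks.

- The finite part of (23) is a pure logarithm, like the one-loop gluon kernel in [11]. It vanishes for the asymptotic DA, which for $T$ requires a cancellation between diagrams (a) and (b).
- Scale independence and (27) imply $df_P^s/d\ln\mu^2=-8a_s^2f_P^\Sigma$. This is the known anomalous dimension of the singlet axial current [15, 17].
- In the forward limit, $H[\gamma^\nu]$ multiplies the $N$-th moment by $2/[(N+\nu)(N+1+\nu)]$. The term linear in $\ell$ in (15) then has the coefficient
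$$
8C_FT_Fa_s^2\,\frac{(N+2)(N^3+2N+1)}{N^3(N+1)^3}.
$$
This reproduces the two-loop polarized pure-singlet anomalous dimension per flavour [18] for all $N$.

## 5. Annihilation effects in $D_s\to\eta$ and $D_s\to\eta'$

We use the inputs of [8]:

- $m=1.27$ GeV, $M_{D_s}=1.97$ GeV and $f_{D_s}=0.251$ GeV;
- $M^2=4.4$ GeV$^2$, $s_0=7.0$ GeV$^2$ and $\mu=1.5$ GeV;
- $f_{\eta'}^\Sigma=\sqrt3\times0.148$ GeV and $f_\eta^\Sigma=\sqrt3\times0.018$ GeV.

We take $\alpha_s=0.35$ and do not evolve $m$ or $b_2^g$. At $q^2=0$, Eq. (4) becomes

$$
f_+(0)={\cal N}\int_{v_0}^1dv\,\omega\,\Phi,\qquad{\cal N}=2.00\ {\rm GeV}^{-1},\qquad\omega=\frac{e^{-0.367/v}}{v},\qquad v_0=0.230 .
$$

The weight $\omega$ is nearly flat, lying between $0.69$ and about $1.0$. The two vanishing moments of $\rho$ therefore produce a strong cancellation. Integrating by parts and applying Simpson's rule to Table 2, we find

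$$
\int_{v_0}^1dv\,\omega\rho=\omega(v_0)R(v_0)+\int_{v_0}^1dv\,\omega'R=0.59+0.24=0.83 . \tag{28}
$$

**Table 2.** Values of the functions in (28).

| $v$ | 0.230 | 0.327 | 0.423 | 0.519 | 0.615 | 0.711 | 0.808 | 0.904 | 1 |
|---|---|---|---|---|---|---|---|---|---|
| $R$ | 0.67 | 1.34 | 1.40 | 0.76 | −0.30 | −1.24 | −1.50 | −0.83 | 0 |
| $\omega'$ | 2.27 | 0.37 | −0.31 | −0.54 | −0.59 | −0.57 | −0.53 | −0.49 | −0.44 |

The two-gluon contributions are

$$
\delta f_+^{\eta'}(0)=0.0049\,\frac{b_2^g}{20},\qquad\delta f_+^{\eta}(0)=0.0006\,\frac{b_2^g}{20}, \tag{29}
$$

in the convention $f_+^{\eta'}>0>f_+^\eta$. Varying $s_0$ by $\pm0.6$ GeV$^2$ changes them by about 20%.

The corresponding errors in [8] are $0.037$ and $0.005$. We have not located the origin of this disagreement. It is not the overall normalization of the sum rule: our inputs, with $f_{\eta'}^s=0.137$ GeV and the asymptotic DA, give $0.22$ for the tree-level twist-2 term, against $0.185$ in [8]. Equation (5) provides a test that does not rely on our calculation. Any two-gluon term with $\tilde F^g=0$ must satisfy $\int_{m^2}^\infty ds\,{\rm Im}F^g/s=0$ at $q^2=0$.

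For the two-loop term at the physical charm mass we can give only an estimate. Since $\omega$ is nearly flat, we use the lowest moment $\int_0^1dv\,\Phi$. One unit $\alpha_s^2f_{\eta'}^\Sigma/6\pi^2$ of this moment corresponds to about $0.9\times10^{-3}$ in $f_+^{\eta'}(0)$. We evaluate the moment in two ways.

1. Equation (5) fixes it at finite mass. For minimally subtracted currents, the leading-power decoupling relation is $f_P^c=-a_s^2[8\ln(\mu^2/m^2)-2]f_P^\Sigma$ [19]. The moment is then $3\ln(\mu^2/m^2)-\frac34=0.25$ units.
2. We can instead multiply the heavy quark kernel by the free massive propagator. The angular average weights $L$ and $T$ in (27) by $\frac14$ and $\frac34$, and $\ell$ averages to $\ln(\mu^2/m^2)+1$. This gives $3\ln(\mu^2/m^2)+\frac14+\frac{\pi^2}{3}=4.5$ units.

The difference shows that $1/m_c$ corrections to this term are important, although both values are small. We take the larger one, $\pm0.004$, as an estimate of its size. It is not a bound.

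Replacing the gluonic entry in the error budget of [8] by (29) and this estimate gives

$$
f_+^{\eta'}(0)=0.543^{+0.046}_{-0.036}. \tag{30}
$$

The gain is larger for the ratio (1), where the dominant twist-3 error largely cancels. Table 3 converts the errors on the ratio into errors on the angle, using $|\delta\phi|=\sin\phi\cos\phi\,|\delta\ln\cot\phi|$.

**Table 3.** Errors on the ratio (1) at $q^2=0$ and on the mixing angle.

| Source of error | Ratio | $\phi$ |
|---|---|---|
| Two-gluon term, from [8] | 7.9% | $2.2^\circ$ |
| Two-gluon term, Eq. (29) | 1.0% | $0.3^\circ$ |
| Two-loop term (estimate) | 0.8% | $0.2^\circ$ |
| Experiment (Table 1, taken as uncorrelated) | 4.7% | $1.3^\circ$ |

Finally, all four parameter regions allowed in [3] have $|f_+^{\eta'}(0)|\ge0.70$. With the central inputs of that paper, Eq. (1) gives $0.62$. By (29), the difference would require $|b_2^g|>300$. Leading-twist annihilation is therefore far too small to produce the enhancement considered there.

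## 6. Conclusions

We have computed the two leading-twist annihilation contributions to the sum rule for $D_s\to\eta^{(\prime)}$. The two-gluon term (11) is exact in the charm mass, holds for any gluon DA and satisfies the Ward identity (5). Its effect on $f_+^{\eta'}(0)$ is about seven times smaller than quoted in [8]. The two-loop singlet quark kernel (25) holds for any quark DA in the heavy quark limit. Both formulae apply also to $D$, $B$ and $B_s$ decays.

With these results, the uncertainty that leading-twist annihilation induces in the mixing angle falls well below the experimental error.

We have not computed the full mass dependence of the two-loop term, the two-loop correction to the gluon kernel, or higher-twist annihilation. The last includes the anomaly term responsible for $f_{\eta'}^c\simeq-3$ MeV [20], which is about 2% of the right-hand side of (5). Such effects, and those of the $\eta$–$\eta'$ mass difference, still have to be controlled in a precise determination of $\phi$. The large $D_s\to\eta'\rho$ rate remains unexplained.

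## References

1. T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D 58 (1998) 114006.
2. P. Ball, J.-M. Frère and M. Tytgat, Phys. Lett. B 365 (1996) 367.
3. P. Colangelo and F. De Fazio, hep-ph/0107137.
4. P. Ball and G. W. Jones, arXiv:0706.3628.
5. N. Offen, F. A. Porkert and A. Schäfer, arXiv:1307.2797.
6. G. Duplančić and B. Melić, arXiv:1508.05287.
7. B. Melić and M. Reboud, arXiv:2507.13734.
8. X.-E. Huang, S. Cheng and D.-L. Yao, arXiv:2601.14915.
9. G. S. Bali, S. Collins, S. Dürr and I. Kanamori, arXiv:1406.5449.
10. BESIII Collaboration, arXiv:2306.05194 and arXiv:2307.12852; values as quoted by Y. Zeng, X. Pan and H. Ma, arXiv:2604.20644.
11. F. Yao, Y. Ji and J.-H. Zhang, arXiv:2212.14415.
12. Y. Ji, F. Yao and J.-H. Zhang, arXiv:2504.09367; L.-B. Chen, W. Wang and R. Zhu, arXiv:2005.13757.
13. C. G. Callan and S. B. Treiman, Phys. Rev. Lett. 16 (1966) 153.
14. G. T. Bodwin and J. Qiu, Phys. Rev. D 41 (1990) 2755.
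15. S. A. Larin, Phys. Lett. B 303 (1993) 113.
16. D. M. Volkov, Z. Phys. 94 (1935) 250; J. Schwinger, Phys. Rev. 82 (1951) 664.
17. J. Kodaira, Nucl. Phys. B 165 (1980) 129.
18. R. Mertig and W. L. van Neerven, Z. Phys. C 70 (1996) 637; W. Vogelsang, Phys. Rev. D 54 (1996) 2023.
19. K. G. Chetyrkin and J. H. Kühn, Z. Phys. C 60 (1993) 497; S. A. Larin, T. van Ritbergen and J. A. M. Vermaseren, Nucl. Phys. B 438 (1995) 278. With the finite singlet renormalization of [15], the constant 2 in the decoupling relation becomes 4.
20. M. Beneke and M. Neubert, hep-ph/0210085.
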